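\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\MH}{\mathfrak{M}_H(G)}
\newcommand{\tw}{\mathrm{tw}_{\hat\rho}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Characteristic elements in non-commutative Iwasawa theory
without Akashi series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A main conjecture of Iwasawa theory identifies a $p$-adic $L$-function with
a characteristic element of an arithmetic module. Its consequences for
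special values come from the fact that the values of a characteristic
element measure Euler characteristics. Over a $\Zp$-extension, both the
element and this fact are supplied by the structure theory of modules over
$\Zp[[T]]$. Building on work of Venjakob \cite{Ve}, Coates, Fukaya, Kato,
Sujatha and Venjakob \cite{CFKSV} found the non-commutative substitute. Let
$G$ be a compact $p$-adic Lie group, $\La$ its Iwasawa algebra, and $H$ a
closed normal subgroup with $\Ga=G/H\simeq\Zp$. The main algebraic theorem
of \cite{CFKSV} consists of the following three assertions (Theorem 2.4,
Proposition 3.4 and Theorem 3.6 there; the notation is recalled in \S 2 and
\S 3).

\begin{itemize}
\item[(A)] The elements $f$ for which $\La/\La f$ is finitely generated over
$\La(H)$ form a left and right Ore set $S$ of non-zero divisors.
\item[(B)] Put $S^*=\bigcup p^kS$. If $G$ has no element of order $p$, every
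finitely generated $S^*$-torsion module $M$ has a characteristic element
$\xi_M$ in $K_1(\La_{S^*})$.
\item[(C)] In this case, for any continuous $p$-adic representation $\rho$
with $\chi(G,\tw(M))$ finite, one has $\xi_M(\rho)\ne0,\infty$ and
$\chi(G,\tw(M))=|\xi_M(\rho)|_p^{-m_\rho}$.
\end{itemize}

In \cite{CFKSV}, (A) is proved by means of finite dimensional algebras
attached to central subgroups of the one dimensional quotients of $G$, with
separate arguments for the left-right symmetry, for the absence of zero
divisors, and for the evaluation at $\rho$. Assertion (B) is deduced from
the exact localization sequence and the theorem that a projective module
over the $p$-adic group ring of a finite group is determined by its
character. Assertion (C) goes through the Akashi series of \cite{CSS}, and
so through the structure theory over $\Zp[[T]]$, the Hochschild-Serre
spectral sequence, a norm formula and a Morita comparison of localization
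sequences. Later work placed (A) within more general localization theories
(Ardakov and Brown \cite{AB}, Schneider and Venjakob \cite{SV}, Witte
\cite{Wi}). It also refined (B) to a splitting of the boundary map, built
from an exact sequence of modules induced from $H$ (Burns \cite{Bu}; see
also \cite{SV}, \cite{BV}, \cite{Wi}), and extended (C) to leading terms by
the determinant functors of Fukaya and Kato \cite{FK} (Burns and Venjakob
\cite{BV}). We do not recover these generalizations.

The purpose of this paper is to prove (A), (B) and (C) in full with none of
this machinery, by linear algebra over power series rings in one variable.
In \S 2 we show that $f$ lies in $S$ exactly when certain ordinary
determinants $D_\rho(f)$ are non-zero. This one criterion shows that $S$ is
multiplicative, symmetric and free of zero divisors, and that $\La_{S^*}$
can be evaluated at $\rho$. In \S 3 we build every module out of cokernels of
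square matrices, which gives (B). For such a cokernel, (C) merely says that
the index of a lattice is given by a determinant. The general case follows
on moving $\rho$ slightly, so that all the Euler characteristics involved
become finite, and checking that this does not change the one we want. In
\S 4, which is not needed for the rest, we deduce Proposition 4.2 and
Theorem 4.4 of \cite{CFKSV} as well.

No result of \cite{CFKSV} is assumed, but several ingredients come from
that paper. They are the maps $\Phi_\rho$, the derivation of the Ore
condition from monic annihilators (compare also \cite[\S 2.1]{SV}), the
matrix $pe+1-e$, and the comparison of ranks over $O[[T]]$ and over $O$,
which we carry out in characteristic $p$. That almost all twists by
characters of $\Ga$ have finite Euler characteristic is also observed there
(Lemma 4.7). The reduction to projective dimension one is standard; for it,
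and for the link between (B) and square presentations, see Kataoka
\cite[\S 2]{Ka}, who follows Ritter and Weiss \cite{RW} on the latter. We
know of no earlier source for the proof of (A) by the determinant criterion,
or for the proof of (C) by perturbation.

\section{A determinant criterion for the Ore set.}

For a profinite group $X$, let $\La(X)$ and $\Om(X)$ be its completed group
algebras over $\Zp$ and $\Fp$. We keep $G$, $H$, $\Ga$ as in \S 1, and put
$\La=\La(G)$, $\Om=\Om(G)$. Modules are left modules unless we say otherwise.
We use the following basic facts (see \cite{La} and \cite[Chap.~V, \S 2]{NSW}).
The rings $\La$ and $\La(H)$ are Noetherian on both sides, the Jacobson
radical of $\La$ is open, and $G$ has an open normal pro-$p$ subgroup $U$,
which we fix. If $J$ is a pro-$p$ group and $\mathfrak m_J$ is the maximal
ideal of $\La(J)$, a compact $\La(J)$-module $M$ with $M/\mathfrak m_JM$
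finite is finitely generated (Nakayama's lemma).

\bigskip

{\bf Definition.}
$S=\{f\in\La : \La/\La f \text{ is finitely generated over } \La(H)\}$.

\bigskip

Write $\bar g$ for the image of $g\in G$ in $\Ga$, and fix $\gamma\in G$ such
that $\bar\gamma$ is a topological generator. By a {\it representation} we
mean a continuous homomorphism $\rho:G\to GL_n(O)$, where $O$ is either the
ring of integers of a finite extension of $\Qp$, or the field $\Fp$. We
identify $O[[\Ga]]$ with $R=O[[T]]$ by $\bar\gamma=1+T$, and let $Q$ be the
fraction field of $R$. The map $g\mapsto\rho(g)\bar g$ extends to a
continuous ring homomorphism, and we set
\begin{equation}\label{phi}
\Phi_\rho:\La\to M_n(R),\qquad D_\rho(f)=\det\Phi_\rho(f).
\end{equation}
Let $\rho_U$ be the regular representation of $G/U$ over $\Fp$.

Call an element of $\La$ {\it monic} if it has the form
$\gamma^k+\sum_{0\le i<k}a_i\gamma^i$ with all $a_i$ in $\La(H)$. Since
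$\gamma$ normalizes $\La(H)$, it makes no difference on which side the
coefficients are written. If a $\La$-module $M$ is finitely generated over
$\La(H)$, then
\begin{equation}\label{monic}
\text{every $x\in M$ is killed by a monic element,}
\end{equation}
because the increasing chain of $\La(H)$-submodules
$\sum_{0\le i<k}\La(H)\gamma^ix$ must stop. The same holds for right modules.

\begin{lem}\label{crit}
For $f$ in $\La$, the following are equivalent: {\rm (i)} $f\in S$;
{\rm (ii)} $\La f$ contains a monic element; {\rm (iii)} $D_\rho(f)\ne0$ for
every representation $\rho$; {\rm (iv)} $D_{\rho_U}(f)\ne0$; {\rm (v)}
$\La/f\La$ is a finitely generated right $\La(H)$-module.
\end{lem}

\begin{proof}
By \eqref{monic}, applied to the class of $1$ in $\La/\La f$, (i) implies
(ii). Suppose that $s=af$ is monic, with top term $\gamma^k$. As $\Phi_\rho$
maps $\La(H)$ to constant matrices, $D_\rho(s)$ is a polynomial in $T$ with
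top term $\det\rho(\gamma)^k\,T^{nk}$. Thus $D_\rho(a)D_\rho(f)\ne0$, and (ii)
implies (iii). Trivially (iii) implies (iv).

Assume (iv), and put $\Delta=G/U$, $J=H\cap U$. The diagonal map
$G\to\Delta\times\Ga$ makes $\Om(\Delta\times\Ga)$ a $\La$-bimodule. It is
free over $\Fp[[T]]$ with basis $\Delta$, and right multiplication by $f$ has
matrix $\Phi_{\rho_U}(f)$. By (iv), this map has finite cokernel. The image
$G/J$ of $G$ in $\Delta\times\Ga$ is closed and projects onto $\Ga$, so it is
open. Splitting $\Delta\times\Ga$ into this subgroup and its complement, we
see that $\Om(G/J)$ is a direct summand of the bimodule
$\Om(\Delta\times\Ga)$. Hence, for $M=\La/\La f$, the group
$$M/\mathfrak m_JM=\Om(G/J)/\Om(G/J)f$$
is finite. As $J$ is a pro-$p$ subgroup of $H$, Nakayama's lemma gives (i).

Finally, conditions (iii) and (iv) do not distinguish left from right, so
the same argument with the sides exchanged shows that they are equivalent to
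(v).
\end{proof}

A left or right module is {\it $S$-torsion} if each of its elements is killed
by some element of $S$.

\begin{thm}\label{ore}
$S$ is a multiplicatively closed set of non-zero divisors of $\La$,
satisfying the left and right Ore conditions. A finitely generated left or
right $\La$-module is $S$-torsion precisely when it is finitely generated
over $\La(H)$.
\end{thm}

\begin{proof}
Condition (iii) of Lemma \ref{crit} shows that $S$ is multiplicatively
closed. Let $s\in S$, and suppose that $as=0$ or $sa=0$. Since $\Phi_\rho(s)$
is invertible over $Q$, we get $\Phi_\rho(a)=0$ for all $\rho$. Take for $\rho$
the regular representation over $\Zp$ of $G/U'$, with $U'$ open and normal,
and put $T=0$. We find that $a$ vanishes in every $\Zp[G/U']$, so $a=0$.

Monic elements lie in $S$ by condition (ii). So a module which is finitely
generated over $\La(H)$ is $S$-torsion, by \eqref{monic}. Conversely, a
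finitely generated $S$-torsion module is a quotient of a finite direct sum of
modules $\La/\La s$ (or $\La/s\La$) with $s\in S$, and these are finitely
generated over $\La(H)$. In particular, $\La/\La s$ and $\La/s\La$ are
$S$-torsion for $s\in S$. This says that $Sa$ meets $\La s$, and $aS$ meets
$s\La$, for every $a\in\La$, and these are the two Ore conditions.
\end{proof}

Since $p$ is a central non-zero divisor, $S^*=\bigcup_{k\ge0}p^kS$ is also a
left and right Ore set of non-zero divisors, and
$\La\subset\La_S\subset\La_{S^*}$. By condition (iii), $\Phi_\rho$ extends to
ring homomorphisms
\begin{equation}\label{ext}
\La_S\to M_n(Q)\quad\text{for every $O$},\qquad
\La_{S^*}\to M_n(Q)\quad\text{for $O\ne\Fp$}.
\end{equation}

\section{Square matrices and Euler characteristics.}

From now on we work under the following

\bigskip

{\bf Hypothesis.}\qquad No element of $G$ has order $p$.

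\bigskip

\noindent
It is used only through the fact that $\La$ and $\Om$ then have finite global
dimension (\cite[Theorem 4.1]{Br}, with \cite{La} and \cite{Se}).

Let $\MH$ be the category of finitely generated $S^*$-torsion $\La$-modules.
By Theorem \ref{ore}, these are the finitely generated $M$ such that
$M/M(p)$ is finitely generated over $\La(H)$, where $M(p)$ is the $p$-primary
submodule. We call $A\in M_r(\La)$ {\it admissible} if it is invertible over
$\La_{S^*}$. Letting $A$ act on row vectors, we then have an exact sequence
\begin{equation}\label{NA}
0\to\La^r\xrightarrow{\ \cdot A\ }\La^r\to N_A\to0,
\end{equation}
which defines a module $N_A$ in $\MH$. Every invertible matrix over
$\La_{S^*}$ is $s^{-1}A$ with $s\in S^*$ and $A$ admissible, so the classes of
admissible matrices generate $K_1(\La_{S^*})$. On them the boundary
homomorphism of $K$-theory \cite{Sw} is given by
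\begin{equation}\label{bd}
\partial:K_1(\La_{S^*})\to K_0(\MH),\qquad \partial[A]=[N_A].
\end{equation}
Nothing else about $\partial$ is used in this section.

\bigskip

{\bf Definition.}
An element $\xi_M$ of $K_1(\La_{S^*})$ is a {\it characteristic element} of
$M\in\MH$ if $\partial\xi_M=[M]$.

\begin{prop}\label{res}
Every $M$ in $\MH$ has a finite filtration whose successive quotients have
finite resolutions by modules of the form $N_A$. Consequently $\partial$ is
surjective, and $M$ has a characteristic element.
\end{prop}

\begin{proof}
The filtration $M\supset M(p)\supset pM(p)\supset\cdots\supset0$ reduces us to
finding a resolution when $M$ is either killed by $p$ or $S$-torsion.

If $pM=0$, then $M$ has a finite resolution by finitely generated projective
$\Om$-modules. Each of these is $\Om^r\bar e$ for an idempotent matrix
$\bar e$, which lifts to an idempotent $e$ in the $p$-adically complete ring
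$M_r(\La)$. The matrix
\begin{equation}\label{idem}
A=pe+1-e
\end{equation}
has inverse $p^{-1}e+1-e$, and $N_A=\La^re/p\La^re=\Om^r\bar e$.

If $M$ is $S$-torsion, we use induction on its projective dimension $d$ over
$\La$. We can write $M$ as a quotient of some $\bigoplus_i\La/\La s_i$ with
$s_i\in S$, which is $N_A$ for a diagonal $A$. When $d\ge2$, the kernel is
$S$-torsion of projective dimension less than $d$. So we may assume that
$d\le1$, and that $M=\La^r/P$ with $P$ finitely generated and projective. The
inclusion of $P$ induces $\La_S\otimes_\La P\simeq\La_S^r$. It is enough to
prove that $P\simeq\La^r$, for then $M\simeq N_A$ with $A$ invertible over
$\La_S$.

Let $\mathfrak r$ be the Jacobson radical of $\La$, and $V$ a simple right
$\La/\mathfrak r$-module. We can view $V$ as the space $\Fp^n$ of row vectors,
on which $G$ acts through a representation $\rho$ with $O=\Fp$. Let $\La$ act
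on the row vectors $W=R^n$ through $\Phi_\rho$. Then $W\otimes_\La P$ is a
finitely generated projective $R$-module, hence free, and its reduction
modulo $T$ is $V\otimes_\La P$. By \eqref{ext}, $Q^n$ is a right
$\La_S$-module, and so
$$\dim_{\Fp}V\otimes_\La P=\dim_QQ^n\otimes_\La P
=\dim_QQ^n\otimes_{\La_S}\La_S^r=nr=\dim_{\Fp}V\otimes_\La\La^r.$$
As $V$ varies, these dimensions determine the multiplicities of the simple
summands of a module over the finite semisimple ring $\La/\mathfrak r$.
Therefore $(\La/\mathfrak r)^r\simeq P/\mathfrak rP$. Any lift $\La^r\to P$ of
this isomorphism is surjective by Nakayama's lemma. It splits, so its kernel
vanishes modulo $\mathfrak r$, and is therefore zero.
\end{proof}

For the rest of this section, fix a representation $\rho:G\to GL_n(O)$, where
$O$ is the ring of integers of an extension of $\Qp$ of degree $m_\rho$. We
normalize $|p|_p=1/p$, so that $\sharp(O/aO)=|a|_p^{-m_\rho}$ for $a\ne0$.
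Applying \eqref{ext} to the entries of a matrix and taking the determinant,
we obtain a homomorphism
$$D_\rho:K_1(\La_{S^*})\to Q^\times,$$
which is called $\Phi'_\rho$ in \cite{CFKSV}. One defines $\xi(\rho)$ to be the
value of $D_\rho(\xi)$ at $T=0$ if $D_\rho(\xi)$ lies in the local ring
$R_{(T)}$, and to be $\infty$ otherwise. Let $\hat\rho$ be the contragredient
of $\rho$. The twist $\tw(M)$ is $O^n\otimes_{\Zp}M$ with the diagonal action
\begin{equation}\label{tw}
g(v\otimes x)=v\rho(g)^{-1}\otimes gx,
\end{equation}
where $v$ is a row vector. For a finitely generated $\La$-module $N$, we put
$\chi(G,N)=\prod_i\sharp H_i(G,N)^{(-1)^i}$, and say that it is {\it finite},
when all the groups $H_i(G,N)=\Tor_i^\La(\Zp,N)$ are finite.

\begin{thm}\label{main}
Let $\xi_M$ be any characteristic element of a module $M$ in $\MH$. If
$\chi(G,\tw(M))$ is finite, then $\xi_M(\rho)\ne0,\infty$, and
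$$\chi(G,\tw(M))=|\xi_M(\rho)|_p^{-m_\rho}.$$
\end{thm}

To prove this, we put $\rho$ in a family. Let $\La$ act on the row vectors
$W=R^n$ through $\Phi_\rho$. For $t\in p\Zp$, set
$$V_t=W/(T-t)W,\qquad
\chi_t(M)=\prod_i\sharp\Tor_i^\La(V_t,M)^{(-1)^i},$$
with the same convention about finiteness. Thus $V_t$ is $O^n$, with $G$
acting through the product of $\rho$ and the character
$\bar\gamma\mapsto1+t$ of $\Ga$. We have
\begin{equation}\label{zero}
H_i(G,\tw(M))=\Tor_i^\La(V_0,M),\quad\text{and so}\quad
\chi(G,\tw(M))=\chi_0(M).
\end{equation}
Indeed, $v\otimes g\mapsto v\rho(g)\otimes g$ identifies $\tw(\La)$ with the
free module $O^n\otimes_{\Zp}\La$ in which $G$ acts on the second factor only.
Hence the exact functor $\tw$ takes a resolution $P_\bullet$ of $M$ by
finitely generated projective modules to such a resolution of $\tw(M)$, and
by \eqref{tw} the coinvariants of the latter are $V_0\otimes_\La P_\bullet$.

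The phrase ``for small $t$'' will mean for all $t$ in some neighbourhood of
$0$ in $p\Zp$. If $u\in R$, then $u(t)\equiv u(0)$ modulo $t$. Any
$F\in Q^\times$ can be written $T^au/v$, with $a\in\mathbb Z$, $u,v\in R$ and
$u(0)v(0)\ne0$, and we then have
\begin{equation}\label{germ}
|F(t)|_p=|t|_p^a\,|u(0)/v(0)|_p\qquad\text{for small }t\ne0.
\end{equation}
We need two lemmas. The first proves the formula near $t=0$, and the second
brings us back to $t=0$.

\begin{lem}\label{near}
Let $\xi_M$ be a characteristic element of $M\in\MH$. For small $t\ne0$,
$\chi_t(M)$ is finite and equal to $|D_\rho(\xi_M)(t)|_p^{-m_\rho}$.
\end{lem}

\begin{proof}
Let $A\in M_r(\La)$ be admissible. By \eqref{NA}, the groups
$\Tor_i^\La(V_t,N_A)$ are the homology of the map $O^{nr}\to O^{nr}$ with
matrix $\Phi_\rho(A)(t)$. For small $t\ne0$ its determinant is non-zero, by
\eqref{germ}, and therefore
\begin{equation}\label{gen}
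\chi_t(N_A)=|D_\rho([A])(t)|_p^{-m_\rho}.
\end{equation}
By the long exact sequence of $\Tor$, if $\chi_t$ is finite for two terms of a
short exact sequence, then it is finite for the third, and its value on the
middle term is the product of the other two. Proposition \ref{res} now shows
that, for each $M$ in $\MH$, $\chi_t(M)$ is finite for small $t\ne0$. Thus
$\chi_t$ defines a homomorphism from $K_0(\MH)$ to the multiplicative group of
germs at $0$ of positive real functions on $p\Zp\setminus\{0\}$. The maps
$$\xi\mapsto\chi_t(\partial\xi),\qquad\xi\mapsto|D_\rho(\xi)(t)|_p^{-m_\rho}$$
are two homomorphisms from $K_1(\La_{S^*})$ to this group. They agree on the
generators $[A]$ by \eqref{bd} and \eqref{gen}, and so they are equal.
\end{proof}

\begin{lem}\label{cont}
Let $M$ be a finitely generated $\La$-module with $\chi_0(M)$ finite. Then
$\chi_t(M)$ is finite and equal to $\chi_0(M)$ for small $t$.
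\end{lem}

\begin{proof}
Take a finite resolution $P_\bullet$ of $M$ by finitely generated projective
modules. As $R$ is local, $W\otimes_\La P_i$ is free over $R$, say of rank
$c_i$, and the differentials are matrices $d_i$ over $R$. The groups
$\Tor_i^\La(V_t,M)$ are the homology of the complex
$$\cdots\longrightarrow O^{c_{i+1}}\xrightarrow{d_{i+1}(t)}O^{c_i}
\xrightarrow{d_i(t)}O^{c_{i-1}}\longrightarrow\cdots.$$
Put $r_i=\rank d_i(0)$. Our hypothesis says that $r_i+r_{i+1}=c_i$ for all $i$.
Let $I_i(t)$ be the ideal of $O$ generated by the minors of $d_i(t)$ of size
$r_i$ (the unit ideal if $r_i=0$). Since $I_i(0)\ne0$, and each minor is
congruent modulo $t$ to its value at $0$, we have $I_i(t)=I_i(0)$ for all $i$
when $t$ is small. For such $t$, it follows that $\rank d_i(t)\ge r_i$. But
$\rank d_i(t)+\rank d_{i+1}(t)\le c_i$, as we have a complex. Hence
$\rank d_i(t)=r_i$ for all $i$, and the homology is finite. Because
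$O^{c_i}/\Ker d_i(t)$ is torsion free, the $i$-th homology group is then the
torsion submodule of $\Coker d_{i+1}(t)$. By the theory of elementary
divisors, its order is $\sharp(O/I_{i+1}(t))$, which does not depend on $t$.
\end{proof}

Theorem \ref{main} follows at once. Write $D_\rho(\xi_M)=T^au/v$ as in
\eqref{germ}. By \eqref{zero} and the two lemmas,
$$\chi(G,\tw(M))=\chi_t(M)=|t|_p^{-am_\rho}\,|u(0)/v(0)|_p^{-m_\rho}$$
for small $t\ne0$. The left hand side does not depend on $t$, so $a=0$. Hence
$\xi_M(\rho)=u(0)/v(0)$ is neither $0$ nor $\infty$, and the last display is
the required formula. \qed

\bigskip

{\bf Example.} The reason for moving $t$ is visible already for $G=\Ga$,
$O=\Zp$, $\rho=1$ and $M=\Fp$. Multiplication by $p$ on $N_T=\Zp$ gives a
resolution $0\to N_T\to N_T\to M\to0$, so we may take $\xi_M=1$. We cannot
compute $\chi_0(M)$ term by term, since $\chi_0(N_T)$ is not finite. For
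$t\ne0$, however, $\chi_t(N_T)=|t|_p^{-1}$, so that $\chi_t(M)=1$, and Lemma
\ref{cont} carries this value back to $t=0$.

\section{Characteristic elements as units.}

We end by showing that a characteristic element can always be represented by
a single unit of $\La_{S^*}$. Recall that a ring is {\it semi-local} if its
quotient by the Jacobson radical is Artinian. The next result does not
require the Hypothesis of \S 3.

\begin{prop}\label{semi}
$\La_S$ is a semi-local ring.
\end{prop}

\begin{proof}
Let $\Phi:\La_S\to M_n(Q)$ be the map \eqref{ext} for $\rho=\rho_U$. If
$\Phi(s^{-1}f)$ is invertible, then $f\in S$ by condition (iv) of Lemma
\ref{crit}, so $s^{-1}f$ is a unit. In particular $1+\Ker\Phi$ consists of
units, and $\Ker\Phi$ lies in the Jacobson radical. Let $\Ga'$ be the image of
$U$ in $\Ga$. Then $\Phi(\La(U))$ is the ring of scalars $\Om(\Ga')$, and by
the remark just made $\Phi(\La_S)$ contains its fraction field $Q'$. As
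$\Ga'$ is open, $[Q:Q']$ is finite. So $\Phi(\La_S)$ is a finite dimensional
$Q'$-algebra, and is Artinian.
\end{proof}

\begin{thm}\label{units}
Under the Hypothesis of \S {\rm 3}, every element of $K_1(\La_S)$ is the class
of a unit of $\La_S$, and every element of $K_1(\La_{S^*})$ is the class of a
unit of $\La_{S^*}$.
\end{thm}

\begin{proof}
Like \cite{CFKSV}, we use here two general theorems. The units of a
semi-local ring map onto its $K_1$ \cite[Chap.~V, \S 9]{Ba}, and the kernel of
$\partial$ is the image of $K_1(\La)$ \cite{Sw}. The former, with Proposition
\ref{semi}, gives the first assertion. It follows that the image $K$ of
$\La_{S^*}^\times$ in $K_1(\La_{S^*})$ contains the image of $K_1(\La_S)$, and
hence contains $\Ker\partial$. So we need only check that
$\partial K=K_0(\MH)$. By the proof of Proposition \ref{res}, this group is
generated by the $[N_A]$ with $A$ invertible over $\La_S$, which lie in
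$\partial K$, and by the classes of finitely generated projective
$\Om$-modules. Since $\Om$ is semi-local and complete with respect to its
radical, each of the latter modules is a direct sum of modules $\Om\bar e$
with $\bar e$ an idempotent of $\Om$ \cite[Chap.~III, \S 2]{Ba}. For these,
the matrix \eqref{idem} has size one, and so $[\Om\bar e]$ lies in
$\partial K$.
\end{proof}

\end{document}
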